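\documentclass[11pt]{amsart}
\usepackage{parskip,amssymb,amsmath,amsthm,hyperref}

\def\co{\colon\thinspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\soul}{\mathbf{soul}}
\newcommand{\Met}{\mathcal{R}_{K\ge 0}}
\newcommand{\Mod}{\mathcal{M}_{K\ge 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Discontinuous souls and disconnected moduli spaces]{Discontinuous souls and disconnected moduli spaces in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20}
\keywords{Nonnegative curvature, soul, moduli space, Milnor sphere.}

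\begin{abstract}
We show that the isometry class of the soul need not depend continuously on a complete metric of nonnegative sectional curvature, even on $\sph^2\times\RR^2$. Nevertheless, for every $d\ge 1$ there is an open manifold with infinitely many such metrics that share a soul of codimension $d$ and lie in different connected components of the moduli space. The soul can be chosen independent of $d$. Earlier examples had $d\le 3$. For $d\le 4$ the soul can be any linear $\sph^3$-bundle over $\sph^4$ with nonzero Euler number, and in particular any Milnor sphere.
\end{abstract}

\maketitle

\section{Motivation and results}

Given a connected manifold $V$, write $\Met(V)$ for the set of complete metrics on $V$ of nonnegative sectional curvature ($K\ge 0$), topologized by smooth convergence on compact sets. The moduli space is the quotient $\Mod(V)=\Met(V)/\Diff(V)$. When $V$ is open, each metric in $\Met(V)$ has a soul, a closed totally convex submanifold whose normal bundle is diffeomorphic to $V$~\cite{CG72}. All souls of one metric are isometric, so there is a map
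\[
\soul\co\Mod(V)\to\coprod_S\Mod(S),
\]
where $S$ runs over the diffeomorphism types of souls in $V$.

Let us call a closed submanifold of $V$ a \emph{shared soul} if it is a soul of infinitely many metrics whose isometry classes lie in pairwise distinct connected components of $\Mod(V)$. Shared souls of codimension one exist because in that case $\soul$ is a homeomorphism~\cite{BKS11}, and many closed manifolds have moduli spaces with infinitely many components~\cite{KPT05, DKT18, De17, Go20}. Belegradek and Gonz\'alez-\'Alvaro~\cite{BG20} found shared souls of codimensions two and three. Their manifolds $V$ are \emph{indecomposable}, meaning that the normal sphere bundle of some soul has no section. For such $V$ the map $\soul$ is continuous by a theorem of Belegradek, Farrell and Kapovitch~\cite{BFK17}.

Whether $\soul$ is always continuous is posed as an open problem in~\cite{BG20}. The answer is no.

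\begin{theorem}\label{thm: cont}
\textup{(a)} If a soul of $g\in\Met(V)$ has no nonzero parallel normal vector field, then $\soul$ is continuous at $[g]$.

\textup{(b)} Let $(S,h)$ be a closed manifold of $K\ge 0$ with a nonzero Killing field, and let $d\ge 2$. Then $\soul$ is discontinuous at the Riemannian product of $(S,h)$ and the Euclidean space $\RR^d$.
\end{theorem}

In codimension two we locate all the discontinuities, and show that they do not affect connected components.

\begin{theorem}\label{thm: cd2}
Let $M$ be a closed connected manifold with $b_1(M)=0$, and let $V=M\times\RR^2$. Then $\soul$ induces a bijection between the sets of connected components of its domain and co-domain. Its points of discontinuity are exactly those given by Theorem~\ref{thm: cont}\textup{(b)}.
\end{theorem}

Together with~\cite{BFK17}, this shows that $\soul$ maps components into components for every simply-connected $V$ with a soul of codimension two.

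Our main examples work in all codimensions at once. Let $Y$ be the Hantzsche--Wendt manifold, the closed flat $3$-manifold with $b_1(Y)=0$. Its first homology is $\ZZ_4\oplus\ZZ_4$, so it carries a non-trivial flat Euclidean line bundle. Let $E_d$ be the total space of the sum of $d$ copies of this bundle, with its flat metric.

\begin{theorem}\label{thm: all cd}
Let $M$ be a closed simply-connected manifold that admits a metric of $K\ge 0$. For every $d\ge 1$ the Riemannian product with $E_d$ embeds $\Mod(M)$ as a retract of $\Mod(M\times E_d)$. Hence, if $\Mod(M)$ has infinitely many connected components, then $M\times Y$ is a shared soul of codimension $d$ in $M\times E_d$ for every $d\ge 1$.
\end{theorem}

For example, $M$ could be $\sph^7$. If $d>3$, then $M\times E_d$ is not indecomposable, so~\cite{BFK17} does not apply to it.

In~\cite[Theorem 1.4]{BG20} the total space of a linear $\sph^3$-bundle over $\sph^4$ with Euler number $e\neq 0$ and Pontryagin number $p_1$ is realized as a shared soul of codimension three, provided $\frac{p_1}{2e}$ is not an odd integer. This condition excludes every Milnor sphere. We remove it, and add codimensions two and four.

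\begin{theorem}\label{thm: milnor}
Let $M$ be the total space of any linear $\sph^3$-bundle over $\sph^4$ with nonzero Euler number. For each $d\in\{2,3,4\}$ there is a rank $d$ vector bundle over $M$ whose zero section is a shared soul in the total space $V$. If $d\in\{3,4\}$, then $V$ is indecomposable.
\end{theorem}

No other rank gives an indecomposable total space over such $M$, see Remark~\ref{rmk: ranks}. The bundle computation behind Theorem~\ref{thm: milnor} also solves~\cite[Problem 7.2]{BG20}, see Corollary~\ref{cor: problem}. Finally, a small variation on~\cite[Theorem 1.3]{BG20} gives the following.

\begin{theorem}\label{thm: even}
For every even $d\ge 2$ there is a simply-connected indecomposable manifold with a shared soul of codimension $d$.
\end{theorem}

Two questions remain open. We do not know whether $\soul$ maps components into components for every $V$, for instance for $\sph^7\times\RR^3$. We also have no simply-connected shared souls of odd codimension $\ge 5$.

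\subsection*{Structure of the paper}
Sections~\ref{sec: cont}, \ref{sec: cd2} and~\ref{sec: all} contain the proofs of Theorems~\ref{thm: cont}, \ref{thm: cd2} and~\ref{thm: all cd}, respectively. Section~\ref{sec: bundles} computes the pullbacks of principal $\sph^3$-bundles needed in Section~\ref{sec: examples}, where Theorems~\ref{thm: milnor} and~\ref{thm: even} are proved.

\section{Continuity and discontinuity of souls}\label{sec: cont}

Let $S$ be a soul of $g\in\Met(V)$. We rely on the following facts.

\begin{itemize}
\item[(S1)] There is a retraction $p\co V\to S$ whose restriction to any compact set is homotopic to the inclusion through distance nonincreasing maps into $V$~\cite{Sh77, Yi88}.
\item[(S2)] The map $p$ is a smooth Riemannian submersion, and $p\circ\exp$ is the projection of the normal bundle of $S$. The normal exponential map takes parallel normal fields along curves in $S$ to horizontal curves~\cite{Pe94, Wi07}.
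\item[(S3)] If the normal holonomy of $S$ is trivial, then $V$ is the Riemannian product of $S$ and a fiber of $p$~\cite{St88, Yi90}.
\end{itemize}

The space $\Met(V)$ is metrizable and its projection to $\Mod(V)$ is open, so continuity can be tested on sequences $g_i\to g$. For such a sequence the distance functions converge uniformly on compact sets, and $g_i$-balls of a fixed center and radius eventually lie in a fixed compact set.

By a \emph{pseudosoul} we mean the image of a distance preserving section of $p$, cf.~\cite{Yi90}. The next two lemmas adapt arguments in~\cite{Yi90, KPT05, BKS11, BFK17}.

\begin{lemma}\label{lem: pseudo}
\textup{(1)} A pseudosoul is a closed totally geodesic submanifold at a constant distance from $S$. If this distance is positive and less than the normal injectivity radius of $S$, then $S$ has a nonzero parallel normal field.

\textup{(2)} If $\phi\co S\to V$ is distance nonincreasing and homotopic to the inclusion, then $\phi(S)$ is a pseudosoul.
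\end{lemma}
\begin{proof}
(1) A distance preserving section $s$ takes geodesics to horizontal geodesics, so it is a totally geodesic embedding. Write $s(x)=\exp v$, where $v$ is normal to $S$ at $x$ and $|v|=d(s(x),S)$. By (S2), along any broken geodesic from $x$ the section $s$ is the exponential of the parallel translate of $v$. Hence $d(s(y),S)\le d(s(x),S)$ for all $y$, and equality follows by symmetry. If $|v|$ is less than the normal injectivity radius, then every holonomy transformation must fix $v$.

(2) The map $p\phi$ is homotopic to the identity of $S$, so it has nonzero degree mod $2$ and is onto. A distance nonincreasing surjection of a compact metric space onto itself is an isometry. Thus $\phi\circ(p\phi)^{-1}$ is a distance nonincreasing section of $p$, and such a section preserves distances.
\end{proof}

\begin{remark}\label{rmk: zero section}\rm
Suppose $V$ is a vector bundle over a closed manifold, and the projection onto the zero section is distance nonincreasing. Restricting the projection to $S$, we see that the zero section is a pseudosoul, and so is isometric to $S$. If it differs from $S$, then the two are disjoint, and $S$ gives a homotopy section, hence a section, of the sphere bundle. So if the sphere bundle has no section, the zero section is the soul.
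\end{remark}

We shall use the following \emph{bootstrapping} principle. Suppose that uniformly converging vector-valued functions $u_i$ satisfy systems $\partial u_i=\Psi_i(x,u_i)$ that prescribe all first partial derivatives, and that $\Psi_i$ converge smoothly. Then repeated differentiation shows that $u_i$ converge smoothly.

\begin{lemma}\label{lem: bounded}
Let $g_i\to g$ in $\Met(V)$, and let $S$ be a soul of $g$. If $Z_i$ are pseudosouls of $g_i$ that meet a fixed compact set, then a subsequence of $Z_i$ converges smoothly to a pseudosoul associated with $S$.
\end{lemma}
\begin{proof}
Write $Z_i$ as the image of a distance preserving section $s_i$ of the retraction $p_i$. The map $s_ip_i|_S\co S\to Z_i$ is $g_i$-distance nonincreasing, homotopic to the inclusion, and onto. So the $Z_i$ have bounded diameter and lie in a fixed compact set. By the Arzel\`a--Ascoli theorem these maps subconverge, and by Lemma~\ref{lem: pseudo} the image $Z$ of the limit is a pseudosoul.

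Geodesics of $Z_i$ subconverge to geodesics in $Z$, and $\dim Z_i=\dim Z$ because both are closed manifolds homotopy equivalent to $V$. Hence the tangent spaces of $Z_i$ converge to those of $Z$. For large $i$ the nearest point projection $Z_i\to Z$ is therefore a covering. It is also a homotopy equivalence, and hence a diffeomorphism. Thus $Z_i$ is the graph of a normal field along $Z$ that tends to zero in $C^1$. Since $Z_i$ is totally geodesic, bootstrapping applies to the $1$-jet of this field.
\end{proof}

Theorem~\ref{thm: cont}(a) is immediate from the next statement.

\begin{prop}\label{prop: no parallel}
Let $g_i\to g$ in $\Met(V)$. If a soul $S$ of $g$ has no nonzero parallel normal field, then any souls $S_i$ of $g_i$ converge smoothly to $S$. In particular, $S$ is the only soul of $g$.
\end{prop}
\begin{proof}
Let $\Phi^i_t\co S\to V$, $t\in[0,1]$, be the homotopy given by (S1) for $g_i$. Then $\Phi_0^i$ is the inclusion and $\Phi^i_1(S)=S_i$. Fix a positive $\varepsilon$ less than the normal injectivity radius of $S$, and suppose that infinitely many $S_i$ are not contained in the open $\varepsilon$-neighborhood of $S$. For these $i$ there is $t_i$ with
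\[
\max_{x\in S} d_g(\Phi^i_{t_i}(x),S)=\varepsilon .
\]
A subsequence of $\Phi^i_{t_i}$ converges to a distance nonincreasing map homotopic to the inclusion. By Lemma~\ref{lem: pseudo} its image is a pseudosoul at distance $\varepsilon$ from $S$, and so $S$ has a nonzero parallel normal field. This contradiction and Lemma~\ref{lem: bounded} show that $S_i\to S$ smoothly. Uniqueness follows by taking $g_i=g$.
\end{proof}

The metrics in the next proof are of a familiar type, see~\cite{GT03}. The point is to let the center of rotation escape to infinity.

\begin{proof}[Proof of Theorem~\ref{thm: cont}\textup{(b)}]
We treat $d=2$; in general, multiply all metrics by $\RR^{d-2}$. Let $X$ be a nonzero Killing field of $h$, and let $h^{-1}$ denote the dual metric. For $t\ge 0$ define $h_t$ by $h_t^{-1}=h^{-1}+tX\otimes X$. If $t>0$, this is the metric on the quotient of the product $S\times\RR$ by the flow of $X+t^{-1/2}\partial_s$. The volume form of $h_t$ is $(1+t|X|^2)^{-1/2}$ times that of $h$, so $\operatorname{vol}(h_1)<\operatorname{vol}(h)$.

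For $a>0$ and $\varepsilon\ge 0$ consider the Killing field $A(z)=a+i\varepsilon z$ on $\CC$. The flow of $X+A+\partial_s$ is a free, proper, isometric $\RR$-action on $S\times\CC\times\RR$. Identify the quotient with the slice $s=0$. We get a complete metric $g_{a,\varepsilon}$ of $K\ge 0$ on $S\times\CC$ with
\[
g_{a,\varepsilon}^{-1}=h^{-1}+g_\CC^{-1}+(X+A)\otimes(X+A).
\]
In particular, $g_{a,\varepsilon}\to g_{a,0}$ as $\varepsilon\to 0$.

If $\varepsilon>0$, the flow of $A$ is a rotation about $z_0=ia/\varepsilon$. The map $(x,z,s)\mapsto(x,z_0,s)$ is equivariant, so it descends to a distance nonincreasing retraction onto $S\times\{z_0\}$, on which the induced metric is $h_1$. By Remark~\ref{rmk: zero section} we have $\soul[g_{a,\varepsilon}]=[h_1]$.

If $\varepsilon=0$, then $A+\partial_s$ is a parallel field of length $\sqrt{1+a^2}$ on $\CC\times\RR$. Its orthogonal plane splits off, so $g_{a,0}$ is isometric to $(S,h_{1/(1+a^2)})\times\RR^2$.

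Hence any open neighborhood of the class of $(S,h)\times\RR^2$ contains $[g_{a,0}]$ for some large $a$, and therefore contains $[g_{a,\varepsilon}]$ for small $\varepsilon>0$. So the volume of the soul is discontinuous at this class.
\end{proof}

\section{Codimension two}\label{sec: cd2}

In this section $V=M\times\RR^2$ is as in Theorem~\ref{thm: cd2}. Let $(S,h)$ be a soul of $g\in\Met(V)$. Then $\dim S=\dim M$ and $b_1(S)=0$. The normal bundle of $S$ is trivial. Indeed, by the Thom isomorphism it is orientable because $H^2_c(V;\ZZ)\cong\ZZ$, and its Euler class generates the image of $H^2_c(V;\ZZ)\to H^2(V;\ZZ)$, which is zero.

In a trivialization the normal connection form is $d\theta$ plus a $1$-form on $S$. If the connection is flat, this $1$-form is exact, so the holonomy is trivial, and $V$ is a Riemannian product $S\times(\RR^2,f)$ by (S3). We then say that $g$ is \emph{split}. Otherwise we say that $g$ is \emph{twisted}.

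For two-dimensional souls the following description is due to Gromoll and Tapp~\cite{GT03}, and the idea of splitting the distance tubes comes from their work; see also~\cite{Wa88}.

\begin{prop}\label{prop: twisted}
If $g$ is twisted, then $V$ can be identified with $S\times\RR^2$ so that in polar coordinates
\[
g=dr^2+h+\mu\,(d\theta+\alpha)^2,\qquad \mu^{-1}=\rho(r)^{-2}-|\alpha|_h^2 .
\]
Here $r$ is the distance to $S$, the function $\rho$ is smooth and positive for $r>0$, and $\alpha$ is dual to a nonzero Killing field $X$ of $h$. Moreover, the following hold, where $T$ is the Killing field $\partial_\theta$ and $L_r$ is the level set of $r$.
\begin{itemize}
\item[(1)] The slices $S\times\{z\}$ in $L_r$ are totally geodesic in $L_r$. Their metrics $h_r=h+\mu\alpha^2$ form a path in $\Met(S)$ that starts at $h$.
\item[(2)] $\nabla^2r=\rho'\rho^{-3}\,T^\flat\otimes T^\flat$ and $0\le\rho'/\rho\le\|\nabla^2r\|=\partial_r\log|T|\le 1/r$.
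\item[(3)] The fields $\nabla r$, $\rho\nabla\theta$ are orthonormal, and $\|\rho\nabla^2\theta\|\le 1/r$.
\end{itemize}
\end{prop}
\begin{proof}
The set of unit normal vectors $v$ with $d(\exp tv,S)=t$ for all $t\ge 0$ is nonempty, and by (S2) it is invariant under parallel translation. The holonomy is transitive on normal circles, so this set contains all unit normal vectors. Hence the normal exponential map is a diffeomorphism. By (S2) and the Gauss lemma,
\[
g=dr^2+h+\mu\,\omega^2,
\]
where $\omega$ is the connection form of the normal circle bundle, $T$ generates the circle action, and $\mu=|T|^2$. Thus $\nabla^2r=\frac12(\partial_r\mu)\,\omega^2$ has rank at most one, and the Gauss equation shows that $L_r$ has $K\ge 0$.

The cyclic cover $S\times\RR$ of $L_r=S\times\sph^1$ has two ends. By the splitting theorem it carries a function $b$ with parallel unit gradient. The flow of $T$ permutes horizontal geodesics, so $T$ is a Jacobi field along each of them, and $db(T)$ is an affine function of the parameter. This function is bounded because $L_r$ is compact, so it is constant. Since $d\omega\ne 0$, any two points of $S\times\RR$ are joined by a horizontal broken geodesic. Hence $db(T)$ equals a constant $\rho=\rho(r)$. As $b$ is unbounded, $\rho\neq 0$, and we choose the sign of $b$ so that $\rho>0$.

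The form $\omega-db/\rho$ is basic, so it is the pullback of a $1$-form $\alpha$ on $S$, and $d\alpha=d\omega\neq 0$. On horizontal vectors $db=-\rho\alpha$. Hence $\alpha(\dot c)$ is constant along each geodesic $c$ of $S$, which means that $\alpha$ is dual to a Killing field. The forms $\alpha$ obtained from two values of $r$ differ by a closed Killing form. Such a form is parallel, and hence zero because $b_1(S)=0$. So $\alpha$ is independent of $r$. Using $b_1(S)=0$ again, we trivialize the normal bundle so that $\omega=d\theta+\alpha$. Then $db=\rho\,d\theta$, and $|db|=1$ becomes $\rho^{-2}=\mu^{-1}+|\alpha|^2$.

The slices are level sets of $b$, and $\mu$ extends smoothly by zero to $r=0$. This proves (1). Differentiating the formula for $\mu$ gives the expression for $\nabla^2r$. Its only possibly nonzero eigenvalue is $\kappa=\partial_r\log|T|=\mu\rho'/\rho^3$. The Riccati equation gives $\kappa'+\kappa^2\le 0$ on $(0,\infty)$, so $0\le\kappa\le 1/r$. Since $\mu\ge\rho^2$, we get (2).

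Finally, $E=\rho\nabla\theta$ is a unit field tangent to $L_r$ and parallel in $L_r$, and $\nabla^2\theta(\partial_r,\partial_r)=0$. Hence $\rho\nabla^2\theta=-dr\otimes\beta-\beta\otimes dr$ with $\beta=\nabla^2r(E,\cdot)$, which gives (3).
\end{proof}

\begin{lemma}\label{lem: untwist}
The metric $g$ can be joined in $\Met(V)$ to a metric isometric to $(S,h)\times\RR^2$.
\end{lemma}
\begin{proof}
In both the split and the twisted case
\[
g^{-1}=h^{-1}+f^{-1}-X\otimes T-T\otimes X,
\]
where $X=0$ in the first case and $f=dr^2+\rho^2d\theta^2$ in the second. The metric $f$ is smooth on $\RR^2$, as $f^{-1}$ is a block of $g^{-1}$. For $\lambda\in[0,1]$ let $f_\lambda$ be the metric whose Cartesian coefficients at $z$ are those of $f$ at $\lambda z$. Define $g_\lambda$ by replacing $f$, $X$ with $f_\lambda$, $\lambda X$. This is a continuous path from $g_1=g$ to the product of $h$ and a Euclidean metric.

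Let $\lambda>0$. In the split case $f_\lambda$ is isometric to $\lambda^{-2}f$, and we are done. In the twisted case the substitution $s=\lambda r$, $\eta=\theta/\lambda$ gives
\[
g_\lambda=\lambda^{-2}ds^2+h+\mu(\cdot,s)(d\eta+\alpha)^2 .
\]
So $g_\lambda$ is complete, and away from $S$ it is locally obtained from $g$ by stretching the radial direction by a constant. This multiplies the second fundamental forms of the level sets by $\lambda$. These forms have rank at most one, so they do not contribute to the Gauss equation. For $u,v$ tangent to a level set and $c\in\RR$, the Gauss, Codazzi and Riccati equations then show that $R(c\partial_s+u,v,v,c\partial_s+u)$ is independent of $\lambda$. Every plane has a basis of this form, so $g_\lambda$ has $K\ge 0$.
\end{proof}

\begin{prop}\label{prop: dichotomy}
Let $g_i\to g$ in $\Met(V)$. After passing to a subsequence, one of the following holds.
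\begin{itemize}
\item[(i)] $\soul[g_i]\to\soul[g]$.
\item[(ii)] The metric $g$ is the product of its soul and the Euclidean plane, and the soul has a nonzero Killing field. Moreover, $\soul[g]$ is a limit of points lying in the path-components of $\soul[g_i]$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $x\in V$. A split metric has a pseudosoul through $x$. So Lemma~\ref{lem: bounded} gives (i) unless, along a subsequence, all $g_i$ are twisted and the distance $R_i$ from $x$ to the soul of $g_i$ tends to infinity. Assume this, and mark the data of Proposition~\ref{prop: twisted} for $g_i$ by the index $i$.

Exhaust $V$ by the compact domains $M\times D$, where $D$ is a disk. Each of them misses the soul of $g_i$ for large $i$, and has $b_1=0$. So on it $\theta_i$ lifts to a real function, which we normalize by $\theta_i(x)=0$. Set
\[
F_i=\bigl(r_i-R_i,\ \rho_i(R_i)\,\theta_i\bigr).
\]
By Proposition~\ref{prop: twisted}(2), $\rho_i(r_i)/\rho_i(R_i)\to 1$ uniformly on compact sets. By (2) and (3), the components of $F_i$ have asymptotically orthonormal gradients, and their Hessians tend to zero. So a subsequence converges in $C^1$ on compact sets to a map $F\co V\to\RR^2$ whose components have parallel orthonormal gradients.

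Thus $(V,g)=S\times\RR^2$ with $S=F^{-1}(0)$. The manifold $S$ is homotopy equivalent to $M$ and has the same dimension, so it is closed, and it is isometric to a soul of $g$. By the implicit function theorem, $F_i^{-1}(0)$ contains a graph $S_i$ over $S$ that converges to $S$ in $C^1$. Being a closed manifold of the same dimension as the slice through $x$, the graph $S_i$ equals this slice.

To see that the convergence is smooth, consider the $g_i$-Killing field
\[
J_i=\bigl(\rho_i'(R_i)/\rho_i(R_i)^3\bigr)^{1/2}\,T_i .
\]
By (2) we have $|J_i|^2\le 1/R_i$ on the level set $r_i=R_i$, and $|J_i|^2\le 2/R_i$ on any given compact set for large $i$. Killing fields satisfy $\nabla^*\nabla J=\mathrm{Ric}(J)$, so $J_i\to 0$ smoothly on compact sets. Let $n_i=\nabla r_i$, and let $\mathrm{II}$ be the second fundamental form of $S_i$ in $(V,g_i)$. For $u,v$ tangent to $S_i$, parts (1) and (2) give
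\[
\mathrm{II}(u,v)=-\langle J_i,u\rangle\langle J_i,v\rangle\,n_i,\qquad \nabla_un_i=\langle J_i,u\rangle J_i .
\]
In local coordinates these equations prescribe all first derivatives of the pair formed by $n_i|_{S_i}$ and the $1$-jet of the graph function. By bootstrapping, $S_i\to S$ smoothly.

By (1) the metric of $S_i$ lies in the path-component of $\soul[g_i]$. It also has the nonzero Killing field $X_i$. After rescaling to have maximal length one, these fields subconverge to a nonzero Killing field on $S$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cd2}]
The claim about discontinuities follows from Proposition~\ref{prop: dichotomy} and Theorem~\ref{thm: cont}(b).

Let $C\subset\Mod(V)$ be connected, and let $C'$ be the union of the path-components of the co-domain that meet $\soul(C)$. We claim that $C'$ is connected. Suppose it is the disjoint union of two relatively closed sets. Each of them is a union of path-components. By Proposition~\ref{prop: dichotomy} their preimages in $\Met(V)$ intersect the preimage of $C$ in complementary, relatively closed, $\Diff(V)$-invariant sets. Since $\Met(V)\to\Mod(V)$ is open and $C$ is connected, one of the two sets is empty, as claimed.

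So $\soul$ induces a map on components. The product with $\RR^2$ is a continuous right inverse of $\soul$, and by Lemma~\ref{lem: untwist} its image meets every component. Hence it induces the inverse map.
\end{proof}

\section{Arbitrary codimension}\label{sec: all}

Let $V=M\times E_d$ be as in Theorem~\ref{thm: all cd}, and set $\Gamma=\pi_1(V)=\pi_1(Y)$. We shall find an open and closed set of metrics to which Proposition~\ref{prop: no parallel} applies. The use of a flat factor to construct retractions of moduli spaces is due to Tuschmann and Wiemeler~\cite{TW17}, who treat closed manifolds and their products with a line. The new issue here is to keep the souls from escaping to infinity.

Let $S$ be a soul of $g\in\Met(V)$. By the splitting theorem its universal cover is $N\times\RR^3$, where $N$ is closed and simply-connected. Lines in this cover are lines in the universal cover of $V$, so the latter is $W\times\RR^3$ with $N\subset W$. The group $\Gamma$ preserves these splittings. Hence it acts on the pair $(W,N)$, and on the normal bundle $\nu$ of $N$ in $W$. Denote the action on $\nu$ by $\tau$. We call $g$ \emph{antipodal} if $\tau(\Gamma)=\{\id,-\id\}$ for some soul $S$.

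Suppose $g$ is antipodal. A parallel normal field of $S$ would give a $\tau$-invariant section of $\nu$, and so must vanish. Thus $S$ is the only soul. Choose $\gamma\in\Gamma$ with $\tau(\gamma)=-\id$. It acts on $W$ by an involution $\iota$, and $\iota\times\id$ descends to an isometric involution $\sigma$ of $V$ with these properties.
\begin{itemize}
\item[(A1)] $\sigma(\exp v)=\exp(-v)$ for every vector $v$ normal to $S$. Hence $p\sigma=p$.
\item[(A2)] The fixed point set of $\sigma$ is $S$.
\item[(A3)] $d(x,\sigma x)\le d(\tilde x,\gamma\tilde x)$ for any lift $\tilde x$ of $x\in V$.
\end{itemize}
To check (A2), note that $S$ is a component of the fixed point set. By Smith's inequality~\cite[Chapter III]{Br72} the total mod $2$ Betti number of the fixed point set is at most that of $V\simeq S$, so there are no other components.

\begin{lemma}\label{lem: no escape}
If antipodal metrics $g_i$ converge to $g\in\Met(V)$, then a subsequence of their souls $S_i$ converges smoothly to a soul of $g$.
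\end{lemma}
\begin{proof}
Since $\Gamma$ is finitely generated, we may assume that the same $\gamma$ works for all $g_i$. By (A3) the involutions $\sigma_i$ subconverge to an isometry $\sigma$ of $g$ with $\sigma^2=\id$.

Suppose $\sigma$ has no fixed point. Let $B\subset V$ be the preimage of a soul of $V/\sigma$. It is a closed $\sigma$-invariant submanifold whose inclusion is a homotopy equivalence. For large $i$ and $y\in B$ let $\phi(y)$ be the midpoint of the unique $g_i$-segment from $y$ to the nearby point $\sigma_i\sigma y$. Then $\phi$ is homotopic to the inclusion, and $\phi\sigma=\sigma_i\phi$. By (A1) the homotopy equivalence $p_i\phi\co B\to S_i$ factors through the double cover $B\to B/\sigma$. So its degree mod $2$ is zero, which is impossible.

Thus $\sigma$ fixes a point $x$. The $g_i$-midpoint of $x$ and $\sigma_ix$ is fixed by $\sigma_i$, so it lies in $S_i$ by (A2), and it tends to $x$. Let $S$ be the soul of $g$ constructed from the basepoint $x$. By Lemma~\ref{lem: bounded} a subsequence of $S_i$ converges smoothly to a pseudosoul $Z$ associated with $S$. The isometry $\sigma$ fixes $Z$ pointwise, and the midpoint argument shows that it has no other fixed points. Also $\sigma$ preserves $S$, because it fixes the basepoint, and so it commutes with $p$ by (S2). Hence $\sigma$ fixes $p(Z)=S$ pointwise, and $S=Z$.
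\end{proof}

\begin{lemma}\label{lem: clopen}
The set of antipodal metrics is open and closed in $\Met(V)$. On this set the diffeomorphism type of $N$ is locally constant, and the isometry class of $N$ depends continuously on the metric.
\end{lemma}
\begin{proof}
Let $g_i\to g$, where either $g$ is antipodal or all $g_i$ are. By Proposition~\ref{prop: no parallel} or Lemma~\ref{lem: no escape} we can pass to a subsequence such that souls $S_i$ of $g_i$ converge smoothly to a soul $S$ of $g$. The normal bundles and their connections then converge too.

Consider the finite covers of $S_i$ that correspond to the translation lattice $\ZZ^3\subset\Gamma$. On them the harmonic $1$-forms are exactly the parallel forms coming from the $\RR^3$-factor. The harmonic representative of a fixed cohomology class depends continuously on the metric. So the splittings $N_i\times\RR^3$ converge smoothly on compact sets to $N\times\RR^3$, and in particular $N_i\to N$. The map $\tau_i(\gamma)$ is the deck transformation $\gamma$ followed by parallel translation along the $\RR^3$-factor back to $N_i$. Hence $\tau_i(\gamma)\to\tau(\gamma)$ for each $\gamma\in\Gamma$. If all $g_i$ are antipodal, it follows that so is $g$.

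Suppose instead that $g$ is antipodal, so that $\tau=\chi\cdot\id$ for a surjection $\chi\co\Gamma\to\{\pm1\}$. Since $-\id$ commutes with all bundle automorphisms, $\chi\tau_i$ is again an action of $\Gamma$ on $\nu_i$, and it converges to the trivial action. Let $Q_i$ be the unit sphere bundle of $\nu_i\oplus\RR$ with the connection metric. Then $\chi\tau_i$ acts isometrically on $Q_i$, and $Q_i$ converges smoothly to the corresponding manifold $Q$ for $g$. By~\cite[Theorem 8.1]{Eb70} the isometry groups of $Q_i$ can be conjugated into the compact Lie group $G=\operatorname{Isom}(Q)$ by diffeomorphisms that converge to the identity.

We get homomorphisms $\psi_i\co\Gamma\to G$ that converge to the trivial one. Let $\varepsilon_i$ be the maximum of $|\log\psi_i|$ over a finite generating set. If infinitely many $\varepsilon_i$ were nonzero, then $\varepsilon_i^{-1}\log\psi_i$ would subconverge to a nonzero homomorphism from $\Gamma$ to the additive group of the Lie algebra of $G$. This contradicts $b_1(Y)=0$. So $\tau_i=\chi\cdot\id$ for large $i$, and $g_i$ is antipodal.
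\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: all cd}]
Let $h\in\Met(M)$, and give $V$ the product of $h$ and the flat metric on $E_d$. The universal cover is $M\times\RR^3\times\RR^d$, and a convex function is constant on a soul. Applying this to $|v|^2$, where $v$ is the $\RR^d$-coordinate, we see that $v$ is constant on the lifted soul. This constant is $\Gamma$-invariant, hence zero. So the soul is $M\times Y$, the metric is antipodal, and $N=(M,h)$.

By Lemma~\ref{lem: clopen} the antipodal metrics with $N$ diffeomorphic to $M$ form an open and closed $\Diff(V)$-invariant set. Send such a metric to the isometry class of $N$, and send all other metrics to one fixed point of $\Mod(M)$. This induces a continuous map $\Mod(V)\to\Mod(M)$ that is left inverse to the product with $E_d$.
\end{proof}

\section{Bundle theoretic facts}\label{sec: bundles}

View $\sph^3$ as the group of unit quaternions. Let $P_m\to\sph^4$ be the principal $\sph^3$-bundle, and $M_{k,l}\to\sph^4$ the linear $\sph^3$-bundle, obtained by gluing two copies of $D^4\times\sph^3$ via
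\[
(q,y)\mapsto(q,q^my)\qquad\text{and}\qquad(q,x)\mapsto(q,q^kxq^l),
\]
respectively, where $q\in\partial D^4=\sph^3$. Every linear $\sph^3$-bundle over $\sph^4$ is some $M_{k,l}$. Up to sign its Euler number is $e=k+l$ and its Pontryagin number is $2(k-l)$. The manifold $M_{k,l}$ is $2$-connected, and $H^4(M_{k,l})\cong\ZZ/e\ZZ$.

The proof below is a commutator calculation of a classical kind, cf.~\cite{Ja57, BR01}. For bundles pulled back by the Hopf map compare~\cite[Section 3]{GZ00}.

\begin{theorem}\label{thm: pullback}
The pullback of $P_m$ to $M_{k,l}$ is trivial if and only if there is an integer $j$ with
\[
m=ej\qquad\text{and}\qquad lj+e\,\frac{j(j-1)}{2}\equiv 0\pmod{12}.
\]
\end{theorem}
\begin{proof}
A section of the pullback is a pair of maps $f_\pm\co D^4\times\sph^3\to\sph^3$ such that
\[
f_+(q,q^kxq^l)=q^mf_-(q,x)\quad\text{for all } q,x\in\sph^3 .
\]
Any map $D^4\times\sph^3\to\sph^3$ is homotopic to a power of the second coordinate. So by the homotopy extension property a section exists if and only if
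\[
(q^kxq^l)^j=q^mx^{j'}
\]
holds for some $j,j'\in\ZZ$ in the group $[\sph^3\times\sph^3,\sph^3]$, where $q,x$ now denote the classes of the two projections.

This group is a central extension of $\ZZ^2$ by $\pi_6(\sph^3)\cong\ZZ_{12}$, and the element $z$ defined by $xq=qxz$ generates $\pi_6(\sph^3)$, see~\cite{Ja57, Pu11}. Thus every element can be written uniquely as $q^ax^bz^c$ with $a,b\in\ZZ$ and $c\in\ZZ_{12}$. We have $q^kxq^l=q^exz^l$, and hence
\[
(q^kxq^l)^j=q^{ej}\,x^j\,z^{\,lj+ej(j-1)/2}.
\]
Comparing exponents finishes the proof.
\end{proof}

\begin{cor}\label{cor: nontrivial}
If $|e|\ge 2$, then $P_1$ pulls back to a non-trivial bundle over $M_{k,l}$. If $|e|=1$, then so does $P_2$.
\end{cor}
\begin{proof}
In the first case $e$ does not divide $1$. In the second case $j=\pm2$, so $lj+ej(j-1)/2$ is odd.
\end{proof}

Let $P_{k,l}$ be the fiber product of $P_k$ and $P_{-l}$ over $\sph^4$. The fiberwise map $(a,b)\mapsto ab^{-1}$ identifies its quotient by the diagonal subgroup with $M_{k,l}$. Problem 7.2 of~\cite{BG20} asks when the resulting principal $\sph^3$-bundle is non-trivial.

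\begin{cor}\label{cor: problem}
The principal bundle $P_{k,l}\to M_{k,l}$ is trivial if and only if either $k=l=0$, or $e\ne 0$, $e$ divides $k$, and $24e$ divides $kl$. In particular, over a Milnor sphere it is trivial exactly when $24$ divides $kl$.
\end{cor}
\begin{proof}
The map $(a,b)\mapsto(ab^{-1},a)$ identifies this bundle with the pullback of $P_k$, so Theorem~\ref{thm: pullback} applies with $m=k$. If $e=0$, the condition is $k=0$. If $e\neq 0$ and $k=ej$, then $l=e(1-j)$, and $lj+ej(j-1)/2=kl/(2e)$.
\end{proof}

\begin{remark}\label{rmk: ranks}\rm
Vector bundles of rank $\le 2$ over $M_{k,l}$ are trivial. Let $d\ge 5$. The space $M_{k,l}$ has cells in dimensions $0,3,4,7$, and $\pi_2SO(d)=\pi_6SO(d)=0$. So a rank $d$ bundle is determined by its restriction to the $4$-skeleton, and is a pullback from $\sph^4$. Hence only in ranks $3$ and $4$ can a bundle over $M_{k,l}$ fail to have a nowhere zero section.
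\end{remark}

\section{Simply-connected souls}\label{sec: examples}

Unlike~\cite{BG20}, we choose the normal bundle independently of the $\sph^3$-bundle structure on the soul. The metrics on the soul are distinguished by the index-theoretic argument of~\cite{De17, Go20}, which goes back to~\cite{KS93}. We include it because our metrics come from a larger principal bundle.

\begin{proof}[Proof of Theorem~\ref{thm: milnor}]
Write $M=M_{k,l}$ with $e=k+l\ne 0$. For $i\in\ZZ$ set $k_i=k+56ei$ and $l_i=l-56ei$. Each $M_i=M_{k_i,l_i}$ is diffeomorphic to $M$ by~\cite[Corollary 1.6]{CE03}. Let $m=1$ if $|e|\ge 2$ and $m=2$ if $|e|=1$. Let $\Pi_i$ be the fiber product of $P_{k_i}$, $P_{-l_i}$ and $P_m$ over $\sph^4$. It is a principal bundle with group $G=\sph^3\times\sph^3\times\sph^3$.

The group $\sph^3$ acts on $\sph^4$ through the irreducible representation of $SO(3)$ on $\RR^5$, with cohomogeneity one and singular orbits of codimension two. Grove and Ziller~\cite[Section 3]{GZ00} lift this action to every principal $\sph^3$-bundle over $\sph^4$ so that it commutes with the principal action. Hence $G\times\sph^3$ acts on $\Pi_i$ with cohomogeneity one and singular orbits of codimension two. By~\cite[Theorem E]{GZ00} there is an invariant metric of $K\ge 0$ on $\Pi_i$.

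Let $(a,b,c)\in G$ act on the quaternions by $x\mapsto axb^{-1}$. Give $D^4$ an $SO(4)$-invariant metric of $K\ge 0$ and $\mathrm{scal}>0$ that is a product near the boundary $\sph^3$. The Riemannian submersion metric on $W_i=\Pi_i\times_GD^4$ has $K\ge 0$ and is a product near the boundary $M_i$, on which it induces a metric $h_i$. As $G$ acts freely on $\Pi_i$, every plane tangent to $D^4$ is the projection of a horizontal plane in $\Pi_i\times D^4$. So O'Neill's formula gives $\mathrm{scal}>0$ on $W_i$, and hence on $M_i$.

Suppose that $h_i$ and $h_j$ define points in the same connected component of $\Mod(M)$. By~\cite[Theorem 1.2]{BG20} these points are joined by a path of isometry classes of $\mathrm{scal}>0$. Path-components of the space of metrics of $\mathrm{scal}>0$ are open, so some diffeomorphism $M_i\to M_j$ pulls $h_j$ back to the path-component of $h_i$. Gluing $W_i$ to $W_j$ by this diffeomorphism, with a long cylinder inserted, gives a closed $8$-manifold $B$ of $\mathrm{scal}>0$~\cite{GL80}. It is $2$-connected, hence spin, and so $\hat A(B)=0$ by the Lichnerowicz theorem.

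In dimension eight $896\,\hat A=p_1^2-4\,\mathrm{sign}$. Since $M$ is a rational homology sphere, both terms are sums of contributions from $W_i$ and $W_j$. For a suitable orientation $W_i$ has signature $1$ and $p_1^2=4(k_i-l_i)^2/|e|$. It follows that
\[
\left|\frac{(k_i-l_i)^2}{|e|}-1\right|=\left|\frac{(k_j-l_j)^2}{|e|}-1\right| .
\]
The left hand side tends to infinity with $i$. So after passing to a subsequence the $h_i$ lie in pairwise distinct components of $\Mod(M)$. The case $d=2$ now follows from Theorem~\ref{thm: cd2} applied to $V=M\times\RR^2$.

Let $d\in\{3,4\}$. Let $(a,b,c)$ act on $\RR^d$ by conjugation with $c$ on the imaginary quaternions if $d=3$, and by left multiplication with $c$ on the quaternions if $d=4$. Then $V_i=\Pi_i\times_G(\sph^3\times\RR^d)$ is a vector bundle over $M_i$ with a complete Riemannian submersion metric of $K\ge 0$, which restricts to $h_i$ on the zero section.

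This bundle is associated with the pullback of $P_m$, which is non-trivial by Corollary~\ref{cor: nontrivial}. A section of the sphere bundle of $V_i$ would reduce the structure group of this pullback to the trivial group or to a circle. As $H^2(M_i)=0$, either reduction would trivialize it. So there is no such section. By Remark~\ref{rmk: zero section} the zero section is the soul, and $V_i$ is indecomposable.

The groups $H^s(M;\pi_sB\sph^3)$ are finite for all $s$, so there are only finitely many principal $\sph^3$-bundles over $M$. Hence, after identifying $M_i$ with $M$ and passing to a subsequence, all $V_i$ are isomorphic to one vector bundle $V$ over $M$. The map $\soul$ is continuous on $\Mod(V)$ by~\cite{BFK17}, so the resulting metrics on $V$ lie in pairwise distinct components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: even}]
Write $d=2j$ and choose $n$ with $j\le 2n$. For coprime $k,l$ let $N_{k,l}$ be the quotient of $\sph^3\times\sph^{4n+1}$ by the circle action $t(x,y)=(t^lx,t^{-k}y)$. By~\cite{DKT18} and~\cite[Section 3]{BG20} there are $l\ge 2$ and a sequence $k_i$ such that all $N_{k_i,l}$ are diffeomorphic to one simply-connected manifold $N$, and their Riemannian submersion metrics lie in pairwise distinct components of $\Mod(N)$.

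In degrees $\le 4n$ the cohomology of $N_{k_i,l}$ agrees with the equivariant cohomology of the factor $\sph^3$. The latter is $\ZZ[u]/(l^2u^2)$, where $u$ is the Euler class of the circle action. In particular, $u$ generates $H^2(N_{k_i,l})\cong\ZZ$, and $u^j\neq 0$.

Let $V_i$ be the quotient of $\sph^3\times\sph^{4n+1}\times\CC^j$, where the circle acts on $\CC^j$ by scalar multiplication. It has a complete Riemannian submersion metric of $K\ge 0$. As a vector bundle it is the sum of $j$ copies of the plane bundle with Euler class $\pm u$, so its Euler class is nonzero. By Remark~\ref{rmk: zero section} the zero section is the soul, and $V_i$ is indecomposable. Diffeomorphisms between the $N_{k_i,l}$ preserve $u$ up to sign, so all $V_i$ are isomorphic as real vector bundles over $N$. Continuity of $\soul$ for indecomposable manifolds completes the proof.
\end{proof}

\end{document}
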